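\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\uz}{\underline{z}}
\newcommand{\oz}{\overline{z}}
\newcommand{\uc}{\underline{c}}
\newcommand{\oc}{\overline{c}}

\begin{document}
\title{Metastability for Quasi-Linear Equations\\ without Genericity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find optimal bounds, at exponentially large times, for solutions of quasi-linear
parabolic equations with small diffusion. The number of stable equilibria is arbitrary
and no genericity is assumed. If the hierarchy of cycles is fixed, we obtain a closed
formula for the limit. If it changes, the quasi-potentials need not determine the
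metastable distribution, even when they determine the limit of the solution.
\end{abstract}

\noindent Mathematics Subject Classification: 60F10, 35K55.

\noindent Keywords: Metastability, Nonlinear Perturbations, Hierarchy of Cycles.

\section{Introduction}

Suppose that the dynamical system $\dot X_t=b(X_t)$ in $\R^d$ has asymptotically stable
equilibria $O_1,\dots,O_n$ with basins $D_1,\dots,D_n$, and that it is perturbed by a white
noise with diffusion matrix $\eps^2a(x)$. The perturbed process moves between the basins at
times of order
\[
T(\lambda)=\exp(\lambda/\eps^2).
\]
(We use this notation for all real $\lambda$.) Generically, the order and the times of these
moves are encoded in the hierarchy of cycles, which is built from the quasi-potentials. The
hierarchy gives both the limit of the solution to the corresponding linear Cauchy problem and
the limiting, or metastable, distribution of the process \cite{F77,FW}. For non-generic
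linear problems see \cite{FK17,LLS}.

Freidlin and Koralov \cite{FK} allowed the diffusion matrix to depend on the solution. They
studied the problem
\begin{equation}\label{pde}
u^\eps_t=L^\eps u^\eps:=\frac{\eps^2}{2}\,{\rm tr}\big(a(x,u^\eps)D^2u^\eps\big)
+b(x)\cdot\nabla u^\eps,\qquad u^\eps(0,x)=g(x),
\end{equation}
together with the process
\begin{equation}\label{sde}
dX^{t,x}_s=b(X^{t,x}_s)\,ds+\eps\,\sigma\big(X^{t,x}_s,u^\eps(t-s,X^{t,x}_s)\big)\,dW_s,
\qquad X^{t,x}_0=x,\quad \sigma\sigma^*=a,
\end{equation}
for which $u^\eps(t,x)=\mathrm{E}g(X^{t,x}_t)$. The solution is nearly constant in each basin,
so the relevant quantities are the quasi-potentials $V_{ij}(c)$ between the equilibria,
computed for the frozen matrices $a(\cdot,c)$. For $n=2$ they found the limit of
$u^\eps(T(\lambda),x)$ and the metastable distribution. For general $n$ they formulated an
inductive description of the limit of $u^\eps$. It requires a hierarchy that does not depend
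on the solution, finitely many critical points and crossings of the exit rates, and the
disjointness of four families of special values of $\lambda$. They also gave an example in
which the hierarchy changes. Koralov and Tcheuko \cite{KT} later described the evolution of
the hierarchy with $\lambda$ and used it to study the limit of $u^\eps$. The case of one
equilibrium in a bounded domain is treated in \cite{FK0} and, by PDE methods, in \cite{IS}.

The hierarchy of cycles used in this approach is a notion for the generic case. Our main
result, Theorem~\ref{main}, does without it. From the functions $V_{ij}(c)$ and the numbers
$g(O_i)$ we form a finite-dimensional limit problem, which has a least supersolution
$\uz(\lambda)$ and a greatest subsolution $\oz(\lambda)$. All limit points of
$u^\eps(T(\lambda),x)$, $x\in D_i$, lie between $\uz_i(\lambda)$ and $\oz_i(\lambda)$. These
bounds survive vanishing perturbations of the drift, and each of them is attained for some
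such perturbation. Thus, for any $n$ and $d$ and with arbitrary ties and changes of the
hierarchy, \emph{there is a limit that is insensitive to vanishing perturbations if and only
if $\uz_i(\lambda)=\oz_i(\lambda)$, and this number is then the limit.}

When the hierarchy is fixed, we solve the limit problem in closed form
(Theorem~\ref{closed}). The genericity conditions of \cite{FK} listed above are replaced by
one equality for each cycle, which is necessary and sufficient.

One would also like the limit problem to give the metastable distribution, as it does for
$n=2$. We show that this is impossible in general. In Theorem~\ref{example}, two diffusion
coefficients have the same $V_{ij}(c)$ and give the same limit of $u^\eps$, but the
corresponding distributions stay apart. No tuning of the quasi-potentials is involved.

We do not prove that $\uz=\oz$ for generic data when the hierarchy changes. Nor do we decide
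whether the unperturbed solution converges when $\uz\ne\oz$.

Several tools are borrowed. The formula for exit probabilities in terms of graphs is due to
Freidlin and Wentzell \cite{FW}. Freezing the coefficient near a level that the solution is
about to cross comes from \cite{FK0,FK}, and exponential test functions are used in
\cite{IS}. Half-relaxed limits \cite{BP} and Perron's construction come from the theory of
viscosity solutions.

Section~\ref{defs} contains the notations and the estimates for diffusion processes. The
general result is proved in Section~\ref{general}. Section~\ref{fixed} deals with a fixed
hierarchy, and Section~\ref{race} with the example.

\section{Notations. Estimates for processes with variable coefficients}\label{defs}

The coefficients $b$ and $a$ are bounded and Lipschitz continuous, $a$ is uniformly positive
definite, and $g$ is bounded and continuous. Put $I=\{1,\dots,n\}$ and $\J=[\inf g,\sup g]$.
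For a bounded, Lipschitz, uniformly positive definite matrix field $\alpha$, let
\[
V^\alpha(x,y)=\inf\Big\{\frac12\int_0^s\big(\alpha^{-1}(\varphi)(\dot\varphi-b(\varphi)),
\dot\varphi-b(\varphi)\big)\,dt:\ s>0,\ \varphi_0=x,\ \varphi_s=y\Big\}.
\]
Whether $V^\alpha(x,y)$ vanishes does not depend on $\alpha$, and we omit $\alpha$ when only
this matters. We make the usual assumptions on the dynamical system (see
\cite[Ch.~6]{FW}).
\begin{itemize}
\item[(H1)] $b(x)\cdot x\le-{\rm const}\,|x|<0$ for large $|x|$.
\item[(H2)] The $O_i$ are asymptotically stable and $D_1\cup\dots\cup D_n$ is dense.
\item[(H3)] The $\omega$-limit sets lie in finitely many classes of the equivalence relation
$V(x,y)=V(y,x)=0$.
\end{itemize}
Recall that $V^\alpha$ is Lipschitz, satisfies the triangle inequality, and tends to infinity
with $|y|$. Also $V(O_i,y)>0$ for $y\neq O_i$, and $V(\cdot,O_j)$ is zero on $\overline{D}_j$
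and positive on the other basins. The functions $V_{ij}(c)=V^{a(\cdot,c)}(O_i,O_j)$, $i\ne j$,
are continuous and bounded away from zero.

Add a state $\dagger$ to $I$. A \emph{forest} on a non-empty set $G\subset I$ is a map
$f:G\to I\cup\{\dagger\}$ all of whose orbits leave $G$. Its cost at level $c$ and scale
$\lambda>0$ is the sum of the costs of its arrows $i\to f(i)$. An arrow $i\to j$ costs
$V_{ij}(c)$, and an arrow $i\to\dagger$ costs $\lambda$. Define the \emph{exit set}
\[
E_{c,\lambda}(G)=\bigcup\{f(G)\setminus G:\ f\text{ is a forest on $G$ of minimal cost}\}.
\]
There are finitely many forests, so
\begin{equation}\label{usc}
E_{c',\lambda'}(G)\subset E_{c,\lambda}(G)\quad\text{for $(c',\lambda')$ close to $(c,\lambda)$}.
\end{equation}

We will use Lemma 3.3 of \cite[Ch.~6]{FW}, which says the following. Let the states of a
Markov chain carry labels from $I\cup\{\dagger\}$. Suppose that from every state with label
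$i\in G$ the probability of passing to the label $j\ne i$ is within a factor $A$ of $p_{ij}>0$.
Then the probability of leaving $G$ at $j$, starting with label $i$, is within a factor
$A^{4^n}$ of
\begin{equation}\label{graphs}
\sum_{f\text{ leads from $i$ to $j$}}\ \prod_{k\in G}p_{kf(k)}\Big/\sum_f\prod_{k\in G}p_{kf(k)},
\end{equation}
where $f$ runs over the forests on $G$. In particular, consider the chain with rates
$T(-V_{ij}(c))$ that jumps to $\dagger$ at rate $T(-\lambda)$. Then $E_{c,\lambda}(G)$ consists
of the points at which this chain leaves $G$ with non-vanishing probability, for some starting
point in $G$.

The next lemma holds for arbitrary costs of the arrows.

\begin{lemma}\label{exchange}
Let $S\subset I$ and $Z\subset(I\cup\{\dagger\})\setminus S$. If every minimal forest on $S$ has
an arrow into $Z$, then the exit set of some non-empty $G\subset S$ is contained in $Z$.
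\end{lemma}
\begin{proof}
Take a minimal forest $f$ on $S$ for which the set $G$ of states whose orbits end in $Z$ is as
small as possible. Then $G\neq\emptyset$, and orbits from $S\setminus G$ avoid $G$. Hence any
forest $f'$ on $G$, completed by $f$ on $S\setminus G$, is a forest on $S$. It is minimal if
$f'$ is. If a minimal $f'$ had an arrow to a point outside $G\cup Z$, fewer orbits would end in
$Z$.
\end{proof}

Let $B_i^\rho$ be the closed ball of small radius $\rho$ around $O_i$, and let
$B_G^\rho=\bigcup_{i\in G\cap I}B_i^\rho$. Fix $\delta_\eps\to0$ and consider It\^o processes
\begin{equation}\label{ito}
dX_s=(b(X_s)+\beta_s)\,ds+\eps\sigma_s\,dW_s,\qquad |\beta_s|\le\delta_\eps,\qquad
\underline\alpha(X_s)\le\sigma_s\sigma_s^*\le\overline\alpha(X_s),
\end{equation}
with adapted $\beta_s,\sigma_s$ and fixed fields $\underline\alpha,\overline\alpha$. The
estimates below hold for small $\eps$, uniformly over such processes. They therefore also hold
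conditionally on the past at a stopping time.

\begin{lemma}\label{ld}
Let $\gamma>0$ and let $X_0=x$ belong to a compact set $Q$.

(a) For a closed set $F$ there is $\gamma'>0$ such that $X$ hits $F$ before time $T(\gamma')$
with probability at most $T(\gamma-\inf_FV^{\overline\alpha}(x,\cdot))$.

(b) For a neighborhood $B$ of a point $y$ there is $s_0$ such that $X$ hits $B$ before time
$s_0$ with probability at least $T(-\gamma-V^{\underline\alpha}(x,y))$. If $y=O_j$, the same
bound holds for $\PP(X_{s_0}\in B)$, for any large $s_0$.

(c) For each $L$ there is a ball such that, for any $\rho$ and $s_0$, with probability at least
$1-T(-L)$ the process visits $B_I^\rho$ during $[s_0,T(\gamma)]$ before leaving this ball.
\end{lemma}
\begin{proof}
(a) It is enough to consider $x$ close to a given point $x_0$. Put
$\phi=V^{\overline\alpha}(x_0,\cdot)$ and $H(y,p)=\frac12\overline\alpha(y)p\cdot p+b(y)\cdot p$.
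The triangle inequality gives $H(y,\nabla\phi)\le0$ a.e. By (H3), $\phi$ takes a finite number
$m$ of values on the $\omega$-limit sets. Let $[r_1,r_2]\subset(0,\infty)$ contain none of them.
The compact set $R=\{r_1\le\phi\le r_2\}$ then contains no forward trajectory of the dynamical
system. Denote by $y_s$ the trajectory starting at $y$. For large $s_1$, the Lipschitz function
$\ell(y)=-\int_0^{s_1}(1-s/s_1)\,{\rm dist}(y_s,R)\,ds$ satisfies
\[
b\cdot\nabla\ell(y)={\rm dist}(y,R)-\frac1{s_1}\int_0^{s_1}{\rm dist}(y_s,R)\,ds\le-\eta<0
\]
a.e. near $R$. Hence $H(y,\kappa\nabla\ell)\le-\kappa\eta/2$ there for small $\kappa$. Since $H$
is convex in $p$, a suitable mollification $\psi$ of $(1-\kappa)\phi+\kappa^2\ell$ satisfies
$H(y,\nabla\psi)<0$ on $R$ and $|\psi-\phi|\le\gamma'$ on $\{\phi\le r_2\}$. The drift of
$\exp(\psi(X_s)/\eps^2)$ is negative on $R$, and it is at most $C\eps^{-2}T(r_1+\gamma')$ on
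$\{\phi\le r_1\}$. By optional stopping, a passage from $\{\phi\le r_1\}$ to $\{\phi\ge r_2\}$
within time $T(\gamma')$ has probability at most $T(r_1-r_2+4\gamma')$. To reach $F$, the
process has to make such passages one after another, for at most $m+1$ intervals of total
length at least $\inf_F\phi-\gamma'$. Multiply the bounds and take $\gamma'$ small.

(b) Take a smooth, almost optimal path $\varphi$ from $x$ to $y$. If $y=O_j$, continue it as a
constant. Under the Girsanov transformation that makes the drift equal to $\dot\varphi_s$, the
process converges to $\varphi$. The density of the original law is then, with probability close
to one, at least $T(-V^{\underline\alpha}(x,y)-\gamma/2)$. Finitely many paths, shifted
slightly, serve all $x\in Q$.

(c) By (a), the process stays in a large ball until some time $T(\gamma')$, $\gamma'\le\gamma$,
with probability at least $1-T(-L-1)$. By (H2) and (b), inside this ball each time interval of
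a fixed length contains a visit to $B_I^\rho$ with conditional probability at least
$T(-\gamma'/2)$.
\end{proof}

Part (a) has the following consequence.
\begin{equation}\label{stay}
\parbox{0.85\textwidth}{For each $\rho$ there are $\rho',\gamma'>0$ such that a process started
in $B_i^{\rho'}$ stays in $B_i^\rho$ until time $2T(\gamma')$ with probability tending to one.}
\end{equation}

\begin{lemma}\label{exit}
Fix $c$, $\mu>0$ and $G$, and let $E=E_{c,\mu}(G)$. There are $\gamma,\varkappa_0,\rho_0>0$ and
a compact set $Q$, on which $V(\cdot,O_j)>0$ for all $j\notin G\cup E$, with the following
property. Let $\rho\le\rho_0$, $\gamma_1\le\gamma$, $X_0\in B_G^\rho$ and
$\|\sigma_s\sigma_s^*-a(X_s,c)\|\le\varkappa_0$. Then, with probability tending to one, there is
a time $\zeta$ such that:

(i) on $[0,\zeta]$ the process stays in $Q$ and visits $B^\rho_{G\cup E}$ in every time interval
of length $T(\gamma_1)$;

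(ii) either $X_\zeta\in B_E^\rho$ or $\zeta\ge T(\mu+\gamma)$.

\noindent If $\dagger\notin E$, then (ii) can be replaced by

(iii) $X_\zeta\in B_E^\rho$ and $\zeta\le T(\mu-\gamma)$.
\end{lemma}
\begin{proof}
Let $\Delta>0$ be less than the excess cost of every non-minimal forest on $G$. Take $\gamma$
small compared with $\Delta$, $\mu$, $1$ and the $V_{ij}(c)$. Put $L=1+\mu+\max V_{ij}(c)$ and
$N=I\setminus(G\cup E)$. We may decrease $\gamma_1$ as needed.

Split the trajectory into steps. A step ends at the first visit to $B_I^\rho$ made at least
$s_0\ge1$ units of time after its start. It is stopped and said to fail if it reaches the length
$T(\gamma_1)$ or leaves the ball from Lemma~\ref{ld}(c). Record the indices of the balls reached
at the ends of the steps. Send this chain to $\dagger$ when a step fails, and also independently
at each step with probability $T(-\mu')$. Here $\mu'=\mu+2\gamma$ for (ii) and
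$\mu'=\mu-3\gamma$ for (iii).

Let $\varkappa_0,\rho_0$ be small and $s_0$ large. By Lemma~\ref{ld}, given the past, the
probability of a transition $i\to j$ is $T(-V_{ij}(c))$, and that of $i\to\dagger$ is $T(-\mu)$,
up to a factor $T(4\gamma)$. Apply \eqref{graphs}, taking the whole past as the state. We find
that the chain leaves $G$ outside $E$ with probability at most $T(-\Delta/2)$.

Let $F$ be the set where $V^{a(\cdot,c)}(\cdot,O_j)\le\gamma$ for some $j\in N$. By
Lemma~\ref{ld}(a), a step from $i$ hits $F$ with conditional probability at most
$T(2\gamma-\min_{j\in N}V_{ij}(c))$. This is at most $T(6\gamma)$ times the conditional
probability that the step takes the chain to $N$. Summing over the steps up to the exit from
$G$, we see that $F$ is hit with probability at most $T(6\gamma-\Delta/2)$. The mean number of
these steps is at most $T(\mu')$, so one of them fails with probability at most $T(\mu'-L)$.

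Let $Q$ be the closure of the part of the ball outside $F$, and let $\zeta$ be the end of the
last step. With probability tending to one, the independent jump to $\dagger$ comes after more
than $T(\mu'-\gamma)$ and fewer than $T(\mu'+\gamma)$ steps. Each step lasts between $1$ and
$T(\gamma)$. This gives (i)--(iii).
\end{proof}

\section{A general result for an arbitrary number of equilibria}\label{general}

For $w\in\R^n$ we write $w_G=\min_{i\in G\cap I}w_i$, with $\min\emptyset=+\infty$. A function
$w:[0,\infty)\to\J^n$ will be called a \emph{supersolution} if the following holds for every
non-empty $G\subset I$, $c\in\R$ and $\mu>0$, with $E=E_{c,\mu}(G)$.
\begin{itemize}
\item[(S1)] If $\dagger\notin E$ and $w_G(\mu)=c$, then $w_E(\mu)\le c$.
\item[(S2)] If $0\le\lambda<\mu$, $w_G(\lambda)>c$ and $\inf_{[\lambda,\mu]}w_E>c$, then
$w_G\ge c$ on $[\lambda,\mu]$.
\end{itemize}
In words, a group of states cannot remain at a level at which it is sure to exit to higher
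states, and it cannot fall through a level at which it can exit only to higher states.
\emph{Subsolutions} are defined by reversing the order of the values. Let $\uz$ be the pointwise
infimum of the supersolutions, and $\oz$ the pointwise supremum of the subsolutions, that take
the value $(g(O_1),\dots,g(O_n))$ at $\lambda=0$. Both depend only on the functions $V_{ij}$ and
on the initial data.

A family $u^\eps$ of bounded continuous functions, of class $C^{1,2}$ for $t>0$, is an
\emph{approximate solution} if $u^\eps(0,\cdot)=g$ and
\[
|u^\eps_t-L^\eps u^\eps|\le\delta_\eps|\nabla u^\eps|\quad\text{for some }\delta_\eps\to0.
\]
Equivalently, it solves \eqref{pde} with $b$ replaced by $b+\beta^\eps(t,x)$, where
$\beta^\eps\to0$ uniformly. The solution of \eqref{pde} is the basic example. By the maximum
principle, all values lie in $\J$.

\begin{theorem}\label{main}
Assume (H1)--(H3). Then $\uz$ is a supersolution and $\oz$ is a subsolution. Let $\lambda>0$.

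(a) For every approximate solution and every $\lambda_\eps\to\lambda$,
\[
\uz_i(\lambda)-o(1)\le u^\eps(T(\lambda_\eps),x)\le\oz_i(\lambda)+o(1)
\]
uniformly on compact subsets of $D_i$, $1\le i\le n$.

(b) There are an approximate solution and $\lambda_\eps\to\lambda$ such that
$u^\eps(T(\lambda_\eps),x)\to\oz_i(\lambda)$ for all $i$ and $x\in D_i$. The same is true for
$\uz$.
\end{theorem}

In the next four lemmas, $u=u^\eps$ is any family with values in $\J$ such that
$u_t\ge L^\eps u-\delta_\eps|\nabla u|$. Its initial data may depend on $\eps$. Add the drift
$-\delta_\eps\nabla u/|\nabla u|$, evaluated at time $t-s$, to \eqref{sde}. A weak solution $X$
is of the form \eqref{ito}, and $u(t-s,X_s)$ is a supermartingale. Each lemma has a symmetric
counterpart for upper bounds.

\begin{lemma}\label{wells}
Let $Z\subset I$ and let $Q$ be a compact set on which $V(\cdot,O_j)>0$ for $j\notin Z$. For any
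$\rho,\gamma>0$, uniformly in $x\in Q$ and $t\ge T(\gamma)$,
\[
u(t,x)\ge\inf\{u(s,y):\ t-T(\gamma)\le s\le t,\ y\in B_Z^\rho\}-o(1).
\]
\end{lemma}
\begin{proof}
Stop the supermartingale at the first visit to $B_I^\rho$. Apply Lemma~\ref{ld}(a),(c) with
constant $\underline\alpha$ and $\overline\alpha$.
\end{proof}

\begin{lemma}\label{band}
In the notations of Lemma~\ref{exit}, let $\varkappa>0$ be small. Suppose that
$u\ge c-\varkappa/2$ on $[s,t]\times B_G^\rho$, that $u\ge c+2\varkappa$ on
$[s,t]\times B_E^\rho$, and that one of the following holds:

(1) $\dagger\notin E$ and $t-s\ge2T(\mu-\gamma)$;

(2) $2T(\gamma_1)\le t-s\le T(\mu+\gamma)$ and $u\ge c+2\varkappa$ on
$[s,s+2T(\gamma_1)]\times B_G^\rho$.

\noindent Then $u(t,\cdot)\ge c+\varkappa/2$ on $B_G^\rho$ for small $\eps$.
\end{lemma}
\begin{proof}
In the diffusion coefficient of $X$, replace $u$ by its projection onto
$[c-\varkappa,c+\varkappa]$, and continue the process after time $t$ with the matrix
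$a(\cdot,c)$. Lemma~\ref{exit} applies to this process. Let $M_r=u(t-r,X_r)$, and let $\tau$ be
the first time when $|M_r-c|\ge\varkappa$ or $r=t-s-T(\gamma_1)$. The coefficient is unchanged
before $\tau$, so $u(t,x)\ge\mathrm{E}M_\tau$.

By Lemma~\ref{wells}, $u>c-\varkappa$ on $[s+T(\gamma_1),t]\times Q$. Hence, on the event from
Lemma~\ref{exit}, $M$ does not reach $c-\varkappa$ before $\min(\zeta,t-s-T(\gamma_1))$. It does
reach $c+\varkappa$ by that time. In case (1) this follows from (iii). In case (2), either
$\zeta\le t-s-T(\gamma_1)$ and $X_\zeta\in B_E^\rho$, or by (i) the process visits
$B^\rho_{G\cup E}$ at a time $r$ with $t-r\in[s+T(\gamma_1),s+2T(\gamma_1)]$. Thus
$\mathrm{E}M_\tau\ge c+\varkappa-o(1)$.
\end{proof}

The lemma needs no information about $u$ in the boundary layers between the basins, where the
diffusion coefficient is unknown. The process is simply stopped when $u$ becomes large.

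\begin{lemma}\label{hold}
Fix $c,\mu,G$ and $\eta,\rho>0$, and let $E=E_{c,\mu}(G)$. There are $\gamma,\rho'>0$ such that
the following holds for small $\eps$. If $0\le t-s\le T(\mu+\gamma)$ and $u\ge c+\eta$ on
$\{s\}\times B_G^\rho$ and on $[s,t]\times B_E^\rho$, then $u\ge c$ on
$[s,t]\times B_G^{\rho'}$.
\end{lemma}
\begin{proof}
By \eqref{stay}, $u\ge c+\eta/2$ on $[s,s+2T(\gamma_1)]\times B_G^{\rho'}$ for small $\rho'$ and
$\gamma_1$. At the first later time when $u=c$ somewhere in $B_G^{\rho'}$, case (2) of
Lemma~\ref{band} with $\varkappa\le\eta/4$ gives a contradiction.
\end{proof}

Define the \emph{lower limit} of the family by
\[
w_i(\lambda)=\liminf_{\eps\to0,\ \lambda'\to\lambda,\ x\to O_i}u^\eps(T(\lambda'),x),
\quad\lambda>0,\qquad w_i(0)=\liminf_{\eps\to0,\ x\to O_i}u^\eps(0,x).
\]

\begin{lemma}\label{super}
The lower limit is a supersolution.
\end{lemma}
\begin{proof}
Suppose that (S1) fails, so that $w_E(\mu)\ge c+3\varkappa$ for some $\varkappa>0$. Case (1) of
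Lemma~\ref{band} applies with small $\rho$, with $t=T(\mu')$ for $\mu'$ close to $\mu$, and with
$s=t/2$. It gives $w_G(\mu)\ge c+\varkappa/2$, a contradiction.

Under the hypotheses of (S2), compactness of $[\lambda,\mu]$ shows that Lemma~\ref{hold} applies
with $s=T(\lambda)$ and $t=T(\mu')$ for some $\mu'>\mu$. If $\lambda=0$, we take $s=0$ and use
\eqref{stay} on the initial time interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{super}, the lower limit of an approximate solution is at least $\uz$.
Lemma~\ref{wells} with $Z=\{i\}$ extends the bound to compact subsets of $D_i$.

Property (S2) clearly passes to the infimum. If (S1) failed for $\uz$, we could take one of the
supersolutions $w$ with $w_G(\mu)=c'$ arbitrarily close to $\uz_G(\mu)$. By \eqref{usc}, it
would violate (S1) at the level $c'$. The statements about $\oz$ are symmetric.
\end{proof}

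To prove (b), fix $\delta>0$ and let $u^{\eps,\delta}$ be the bounded classical solution (see
\cite{LSU}) of
\begin{equation}\label{control}
u_t=L^\eps u+\delta|\nabla u|,\qquad u(0,\cdot)=g.
\end{equation}
Denote its lower limit by $w^\delta$. For $Z\subset I\setminus G$, let
$E^{\theta,Z}_{c,\mu}(G)$ be the exit set obtained after lowering by $\theta$ the cost of every
arrow into $Z$.

\begin{lemma}\label{discount}
There is $\theta_0=\theta_0(\delta)>0$ such that $w^\delta$ satisfies (S1) and (S2) with
$E=E^{\theta,Z}_{c,\mu}(G)$, for all $\theta\le\theta_0$ and all $Z\subset I\setminus G$.
\end{lemma}
\begin{proof}
Let $F_j=\{V^{a(\cdot,c)}(\cdot,O_j)\le\theta\}$, and let $K$ bound $\|a\|$. A point $x\in F_j$
is joined to $O_j$ by a path with $\int|\dot\varphi-b(\varphi)|^2\le4K\theta$. Put
$\Lambda=1+{\rm Lip}(b)$ and solve $\dot\psi=b(\psi)+\Lambda(\varphi-\psi)$, $\psi_0=x$. Then
\[
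\frac{d}{ds}|\varphi-\psi|\le-|\varphi-\psi|+|\dot\varphi-b(\varphi)|,
\]
so $|\varphi-\psi|\le\sqrt{2K\theta}$. If $\theta_0$ is small, the deterministic additional drift
$\beta_s=\Lambda(\varphi_s-\psi_s)$ has norm at most $\delta$ and steers $x$ into $D_j$. With
this drift added to \eqref{sde}, $u(t-s,X_s)$ is a supermartingale by \eqref{control}, and $X$
converges to $\psi$. Hence, for compact $Q$, there is $s_1$ such that
\begin{equation}\label{capture}
u(t,x)\ge\inf\{u(s,y):\ t-s_1\le s\le t,\ y\in B_j^\rho\}-o(1),\qquad x\in F_j\cap Q,\ t\ge s_1.
\end{equation}

Now modify the chain in the proof of Lemma~\ref{exit}. At each step draw an independent label,
uniformly from $I\cup\{\dagger\}$. If the label is $j\in Z$ and the process hits $F_j$ during a
step that does not fail, send the chain to $j$. For $\theta<\inf V_{ij}$ we have
$\inf_{F_j}V^{a(\cdot,c)}(O_i,\cdot)=V_{ij}(c)-\theta$. This value is approached at interior
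points of $F_j$, as one sees by cutting almost optimal paths from $O_i$ to $O_j$. By
Lemma~\ref{ld}, the transitions to $j\in Z$ now have the lowered costs. The probabilities of the
other transitions change at most by a factor $n+1$.

Thus Lemma~\ref{exit} holds for $E=E^{\theta,Z}_{c,\mu}(G)$, provided that in (ii) and (iii) we
also allow $X_\zeta\in F_j$ with $j\in E\cap Z$. By \eqref{capture}, $u\ge c+\varkappa$ at such
points in the proof of Lemma~\ref{band}. Lemmas~\ref{band}--\ref{super} follow as before.
\end{proof}

\begin{lemma}\label{compare}
For all sufficiently small $h>0$ we have $\oz(\lambda+h)\le w^\delta(\lambda)$ for all
$\lambda>0$.
\end{lemma}
\begin{proof}
Write $v=\oz$ and $w=w^\delta$. Let $2nh<\theta_0$ and $2h<\inf V_{ij}$. For $\lambda\le h$,
(S2) for one-point sets gives $v(\lambda+h)\le v(0)=w(0)\le w(\lambda)$. It remains to pass from
$\lambda$ to $\lambda+h$. Assume that $v(\lambda+h)\le w(\lambda)$ and put $\mu=\lambda+2h$.

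\emph{First, $v\le w(\lambda)$ on $[\lambda+h,\mu]$.} We go through the values $c$ of the
vector $w(\lambda)$ in increasing order. Let $S=\{i:w_i(\lambda)=c\}$ and
$Z=\{i:w_i(\lambda)>c\}$. Suppose that a minimal forest on $S$, at level $c$ and scale $\mu$, has
an arrow into $Z$. Lower the arrows into $Z$ by $\theta_0$ and change the scale to $\lambda$. The
cost of this forest drops by at least $\theta_0$. The cost of a forest with no arrows into $Z$
drops by at most $2nh$. So every new minimal forest has an arrow into $Z$, and
Lemma~\ref{exchange} gives $G\subset S$ with $E^{\theta_0,Z}_{c,\lambda}(G)\subset Z$. This
contradicts (S1) in Lemma~\ref{discount}.

Hence $E_{c,\mu}(S)$ contains only $\dagger$ and states already treated. By \eqref{usc}, (S2) for
$v$ applies at all levels slightly above $c$. It gives $v_i\le c$ on $[\lambda+h,\mu]$ for
$i\in S$.

\emph{Second, $w\ge v(\mu)$ on $[\lambda,\lambda+h]$.} Let $Y$ be the set of $i$ for which
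$w_i\ge v_i(\mu)$ on this interval, and suppose that $Y\ne I$. Let $c$ be the largest value of
$v_i(\mu)$, $i\notin Y$. Put $S=\{i\notin Y:v_i(\mu)=c\}$ and $Z=\{i\in Y:v_i(\mu)\ge c\}$. By
(S1) for $v$, some minimal forest on $S$ at level $c$ and scale $\mu$ has an arrow into
$Z\cup\{\dagger\}$. After all such arrows are lowered by $h$, every minimal forest has one.
Lemma~\ref{exchange} gives a non-empty $G\subset S$ with
$E^{h,Z}_{c,\lambda+h}(G)\subset Z\cup\{\dagger\}$.

We have $w_G(\lambda)\ge c$ by the first part, and $w_Z\ge c$ on $[\lambda,\lambda+h]$. So (S2)
in Lemma~\ref{discount}, applied at levels slightly below $c$, gives $G\subset Y$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
For $k=1,2,\dots$ choose $h_k\to0$ such that $w^{1/k}(\lambda-h_k)\ge\oz(\lambda)$. Let
$k=k(\eps)$ tend to infinity sufficiently slowly, and put $u^\eps=u^{\eps,1/k}$ and
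$\lambda_\eps=\lambda-h_k$. This is an approximate solution. By Lemma~\ref{wells},
$\liminf u^\eps(T(\lambda_\eps),x)\ge\oz_i(\lambda)$ for $x\in D_i$, and part (a) gives the
opposite bound. For $\uz$, change the sign of $\delta$ in \eqref{control}.
\end{proof}

\section{The case when the hierarchy of cycles is fixed}\label{fixed}

We recall the hierarchy at a level $c$. One-point sets are cycles, with
$V_{\{i\},j}=V_{ij}(c)$. For a cycle $\Gamma\ne I$, put
$M_\Gamma(c)=\min_{j\notin\Gamma}V_{\Gamma,j}$. Assumption~A of \cite{FK} says that the minimum
is attained at a single point $\nu(\Gamma)$. Suppose that $\Gamma_1,\dots,\Gamma_k$ are maximal
among the cycles constructed so far and that $\nu(\Gamma_m)\in\Gamma_{m+1}$, with indices taken
modulo $k$. Then their union $\Gamma$ is a cycle with \emph{children} $\Gamma_m$, and
\[
V_{\Gamma,j}=\max_mM_{\Gamma_m}+\min_m(V_{\Gamma_m,j}-M_{\Gamma_m}).
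\]
In particular, $M_\Gamma>\max_mM_{\Gamma_m}$. We put $M_I=\infty$.

In this section Assumption A is supposed to hold for every $c\in\J$. By continuity, the cycles
and the points $\nu(\Gamma)$ do not depend on $c$. The chain with rates $T(-V_{ij}(c))$ leaves
$\Gamma$ at $\nu(\Gamma)$, in a time logarithmically equivalent to $T(M_\Gamma(c))$, with
probability tending to one \cite[Ch.~6, \S6]{FW}. By the remark after \eqref{graphs},
\begin{equation}\label{cyc}
E_{c,\lambda}(\Gamma)\subset\{\nu(\Gamma),\dagger\},\qquad
E_{c,\lambda}(\Gamma)=\begin{cases}\{\dagger\},&\lambda<M_\Gamma(c),\\
\{\nu(\Gamma)\},&\lambda>M_\Gamma(c).\end{cases}
\end{equation}

We now attach to each cycle a scale $\lambda_\Gamma$ and a level $c_\Gamma$. For $\Gamma=\{i\}$
they are $0$ and $g(O_i)$. Once they are known, define for $\lambda\ge\lambda_\Gamma$ the
interval
\[
J_\Gamma(\lambda)=[l_\Gamma(\lambda),r_\Gamma(\lambda)].
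\]
It is the connected component of $\{c\in\J:M_\Gamma(c)\le\lambda\}$ that contains $c_\Gamma$, or
the single point $c_\Gamma$ if $M_\Gamma(c_\Gamma)>\lambda$. These intervals grow with $\lambda$,
and their end points are right-continuous.

For a cycle $\Gamma$ with children $\Gamma_m$, put $\lambda^0=\max_m\lambda_{\Gamma_m}$. For
$\lambda\ge\lambda^0$, let $l=\max_ml_{\Gamma_m}$ and $r=\min_mr_{\Gamma_m}$. Define
\[
\lambda_\Gamma=\min\{\lambda\ge\lambda^0:l(\lambda)\le r(\lambda)\},\qquad
\uc_\Gamma=\sup_{\lambda\ge\lambda^0}\min(l,r),\qquad
\oc_\Gamma=\inf_{\lambda\ge\lambda^0}\max(l,r).
\]
Thus $\lambda_\Gamma$ is the first scale at which the intervals of the children have a common
point. If
\begin{equation}\label{cond}
\uc_\Gamma=\oc_\Gamma,
\end{equation}
we denote this number by $c_\Gamma$ and continue the construction.

Let us check by induction that
\begin{equation}\label{deep}
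M_\Gamma(\uc_\Gamma)>\lambda_\Gamma,\qquad M_\Gamma(\oc_\Gamma)>\lambda_\Gamma.
\end{equation}
If $\lambda_\Gamma=\lambda^0$, a child with $\lambda_{\Gamma_m}=\lambda^0$ has a one-point
interval at this scale. Then $\uc_\Gamma=\oc_\Gamma=c_{\Gamma_m}$, and \eqref{deep} follows from
$M_\Gamma>M_{\Gamma_m}$. If $\lambda_\Gamma>\lambda^0$, then
\begin{equation}\label{ends}
\uc_\Gamma=\max\big(r(\lambda_\Gamma-),l(\lambda_\Gamma)\big)\le
\min\big(l(\lambda_\Gamma-),r(\lambda_\Gamma)\big)=\oc_\Gamma.
\end{equation}
Each of these two levels is an end point, or a limit of end points, at which the growth of the
interval of some child is stopped by its function $M_{\Gamma_m}$. So
$M_{\Gamma_m}\ge\lambda_\Gamma$ there, and \eqref{deep} follows again. We also see that
\eqref{cond} can fail only if $l$ and $r$ both jump at $\lambda_\Gamma$.

\begin{theorem}\label{closed}
Suppose that Assumption A holds for every $c\in\J$.

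(a) Suppose that \eqref{cond} holds for all cycles. Let $\lambda>0$ lie outside the countable set
formed by the $\lambda_\Gamma$ and the discontinuities of the $l_\Gamma$ and $r_\Gamma$. Partition
$I$ into the maximal cycles with $\lambda_\Gamma<\lambda$. There is a unique vector $z$ such that,
for each part $\Gamma$,
\begin{equation}\label{formula}
z_i=\text{the point of $J_\Gamma(\lambda)$ nearest to $z_{\nu(\Gamma)}$},\qquad i\in\Gamma,
\end{equation}
where we read $z_i=c_I$ if $\Gamma=I$. Moreover, $\uz(\lambda)=\oz(\lambda)=z$. In particular,
$u^\eps(T(\lambda),x)\to z_i$ uniformly on compact subsets of $D_i$.

(b) Suppose that \eqref{cond} fails for $\Gamma$ and holds for all the cycles strictly inside
$\Gamma$. Then $\uz_i(\lambda)\le\uc_\Gamma<\oc_\Gamma\le\oz_i(\lambda)$ for $i\in\Gamma$ and all
$\lambda$ slightly larger than $\lambda_\Gamma$.
\end{theorem}
\begin{proof}
Let $w$ be a supersolution with $w_i(0)=g(O_i)$, and let $w^*$ be its lower semicontinuous
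envelope in $\lambda$. We prove by induction over the cycles that, for $\mu>\lambda_\Gamma$,
\begin{equation}\label{left}
w_\Gamma(\mu)\ge l_\Gamma(\mu),
\end{equation}
and, if $\Gamma\neq I$,
\begin{equation}\label{clamp}
w^*_\Gamma(\mu)\ge\max\big\{l_\Gamma(\mu),\ \min\{r_\Gamma(\mu-),\,w^*_{\nu(\Gamma)}(\mu)\}\big\}.
\end{equation}

First we derive \eqref{clamp} from \eqref{left}. The bound by $l_\Gamma(\mu)$ follows from
monotonicity and right-continuity. Let $c'<w^*_{\nu(\Gamma)}(\mu)$. Take
$\lambda_\Gamma<\lambda_1<\mu<\mu'$ such that $\inf_{[\lambda_1,\mu']}w_{\nu(\Gamma)}>c'$. By
\eqref{left}, \eqref{cyc} and (S2), $w_\Gamma\ge\min(l_\Gamma(\lambda_1),c')$ on
$[\lambda_1,\mu']$. Suppose that $w_\Gamma(\lambda_2)<\min(r_\Gamma(\lambda_1),c')$ for some
$\lambda_2\in(\lambda_1,\mu']$. Then
$w_\Gamma(\lambda_2)\in[l_\Gamma(\lambda_1),r_\Gamma(\lambda_1))$, and
$M_\Gamma\le\lambda_1<\lambda_2$ at this level. This contradicts (S1). Letting
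$\lambda_1\uparrow\mu$, we get \eqref{clamp}.

Next we prove \eqref{left}. If $l_\Gamma(\mu)=\min\J$, there is nothing to prove. Otherwise there
are levels $c<l_\Gamma(\mu)$, arbitrarily close to $l_\Gamma(\mu)$, with $M_\Gamma(c)>\mu$. By
(S2), it is enough to find $\lambda<\mu$ with $w_\Gamma(\lambda)>c$. For a one-point cycle take
$\lambda=0$. For a larger cycle, apply \eqref{clamp} to the children, going backwards along their
loop from the child with the largest left end point. This gives
\begin{equation}\label{loop}
w_\Gamma(\lambda)\ge\min\big(l(\lambda),r(\lambda-)\big),\qquad\lambda>\lambda^0.
\end{equation}
The right hand side tends to $\uc_\Gamma=c_\Gamma>c$ as $\lambda$ approaches $\lambda_\Gamma$ from
a suitable side. This completes the induction.

(a) If the only part is $I$, use \eqref{left} and its counterpart for subsolutions. Otherwise,
draw an arrow from each part $\Gamma$ to the part containing $\nu(\Gamma)$. Consider a loop of
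these arrows, and let $\Gamma'$ be minimal among the parents of its members. Arrows from the parts
inside $\Gamma'$ stay in $\Gamma'$. Hence the loop consists of all the children of $\Gamma'$.
Since $\lambda<\lambda_{\Gamma'}$, two of their intervals are disjoint. Therefore the composition
of the projections onto the intervals along the loop is constant.

It follows that the $2n$-th iterate of the monotone map on the right hand side of
\eqref{formula} is constant, and its value is the unique fixed point $z$. By \eqref{clamp},
iteration gives $w^*(\lambda)\ge z$. Hence $\uz(\lambda)\ge z$ and, symmetrically,
$\oz(\lambda)\le z$. Finally, $\uz\le\oz$ by Theorem~\ref{main}(a).

(b) Here $\lambda_\Gamma>\lambda^0$. Take $w=w^\delta$. For a child $\Gamma_m$, lowering the arrows
into $\nu(\Gamma_m)$ by a small $\theta$ lowers $M_{\Gamma_m}$ by $\theta$ and does not change the
cycles inside $\Gamma_m$. By Lemma~\ref{discount}, the proof of \eqref{clamp} for the children now
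works with $r_{\Gamma_m}(\mu+\theta/2)$ in place of $r_{\Gamma_m}(\mu-)$. So \eqref{loop} becomes
$w_\Gamma(\lambda)\ge\min(l(\lambda),r(\lambda+\theta/2))$. By \eqref{ends}, this is at least
$\oc_\Gamma$ for $\lambda$ slightly less than $\lambda_\Gamma$.

By (S2), $w^\delta_\Gamma(\lambda)\ge\oc_\Gamma$ for
$\lambda_\Gamma\le\lambda<M_\Gamma(\oc_\Gamma)$. This range does not depend on $\delta$, and it is
non-empty by \eqref{deep}. Let $\delta\to0$ slowly with $\eps$ and apply Theorem~\ref{main}(a). We
get $\oz_i(\lambda)\ge\oc_\Gamma$. The other bound is symmetric.
\end{proof}

\section{Example in which the quasi-potentials do not determine the metastable distribution}
\label{race}

In this section $u^\eps$ is the exact solution of \eqref{pde}.

\begin{theorem}\label{example}
There exist a smooth field $b$ in $\R^2$ satisfying (H1)--(H3), with stable equilibria
$O_0,\dots,O_3$, a smooth function $g$, a disc $\Delta$ containing $O_2$ and no other stable
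equilibrium, and two smooth scalar diffusion coefficients $\alpha(x,u)$ and
$\widetilde\alpha(x,u)$ with the following properties. The functions $V_{ij}(c)$ are the same for
both coefficients. For $10<\lambda<10.5$ we have $\uz(\lambda)=\oz(\lambda)$, while the
probability $p^\eps=\PP\big(X^{T(\lambda),O_2}_{T(\lambda)}\in\Delta\big)$ satisfies
\[
\limsup_{\eps\to0}p^\eps<\frac23\ \text{ for }\alpha,\qquad
\liminf_{\eps\to0}p^\eps>\frac34\ \text{ for }\widetilde\alpha.
\]
\end{theorem}

Before giving the proof, we describe the mechanism. Let $u_i$ be the value of the solution near
$O_i$. At first $u_1$ and $u_2$ creep down towards $u_0=0$, each staying at the level where its
barrier equals the current scale. At a time $t_0$ the value $u_0$ jumps to $50$, above both of
them. Now $u_1$ and $u_2$ must retrace their way, which takes a time comparable with $t_0$, and
then they jump up. So two jumps occur on the same exponential scale without any tuning. Their
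order is decided by constant factors that depend on the boundary layers. The jump of $u_1$ raises
$u_0$ to $100$. Thus $u_2$ goes from $1$ to $20$ by mixing with either $50$ or $100$, and the mass
left at $O_2$ is about $30/49$ or $80/99$.

\medskip\noindent{\bf Construction.} Let $b=-\nabla U$. Around $O_1,O_2,O_3$ take disjoint discs of
radius $3$, and let $r$ be the distance to the center of the disc under consideration. In each
disc $b$ is radial, with radial component $\beta(r)$. This function is negative on $(0,1)$ and
positive on $(1,3]$, and it equals $-r$ near $0$ and $r-1$ near $1$. We require that
\[
-2\int_0^r\beta=1,\ 2,\ 8,\ 10\quad\text{for}\quad r=\tfrac14,\ \tfrac12,\ \tfrac34,\ 1.
\]
Outside the discs, $U$ has finitely many critical points, all non-degenerate, and $O_0$ is the
only local minimum. Far away $U$ is a positive multiple of $|x|$. We make $U$ so flat outside the
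circles $r=1$ that $2(U|_{r=1}-U(O_0))<1$.

The coefficient $\alpha(x,c)$ equals one except in the annuli $\frac14<r<\frac12$ and $2<r<3$,
where it is radial. Then $b=-\alpha\nabla U_c$ for a function $U_c$. The action of a path is at
least twice the increment of $U_c$, with equality for reversed trajectories. Put
$\Psi(r,c)=-2\int_0^r\beta/\alpha$. For $i=1,2,3$ we get
\[
A_i(c):=V_{i0}(c)=\Psi(1,c),\qquad C_i(c):=V_{0i}(c)=2\big(U_c|_{r=1}-U(O_0)\big),
\]
and $V_{ij}>A_i$ for $j\neq0,i$. The inner annulus lets us prescribe $A_i$, and the outer one
$C_i$. We choose them smooth, with the following properties on $[0,100]$.
\begin{itemize}
\item $A_1$ and $A_2$ take values in $[9.6,11]$.
\item $A_1$ is strictly decreasing, $A_1(25)=10$ and $A_1(50)<9.8$.
\item $A_2$ strictly decreases on $[0,10]$ and strictly increases on $[10,100]$, with
$A_2(1)=A_2(20)=10$ and $A_2(21)=10.5$.
\item $C_1$ and $C_3$ take values in $[1,11]$, and $C_3$ is strictly decreasing, with $C_3(0)=10$
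and $C_3(\frac12)=3$.
\item $C_1-C_3$ is positive on $[0,50)$ and lies in $(-0.1,0)$ on $(50,100]$.
\item In the inner annulus of disc 3 and in the outer annulus of disc 2, $\alpha$ does not depend
on $c$, and crossing the annulus against the drift costs at least $100$.
\end{itemize}
The equalities in this list only name values and crossing points of the graphs. No coincidence is
imposed. The hierarchy changes at $c=50$.

Put $\eta=10^{-3}$, $c_1=25$ and $c_2=1$. The function $g$ vanishes outside the discs. In disc $i$
it is radial and non-increasing, equals $g_i$ for $r\le\frac34$, and vanishes for $r\ge\frac78$.
Here $g_i=c_i+\eta/2$ for $i=1,2$, and $g_3=100$. The disc $\Delta$ is $\{r<2\}$ in disc 2.

The coefficient $\widetilde\alpha$ differs from $\alpha$ only for $|r-1|<\frac15$ in disc 2, where
\[
1/\widetilde\alpha(r,u)=1+\big(1-1/k(u)\big)\chi(r).
\]
Here $k$ is smooth and non-decreasing, $k(u)=1$ for $u\le1+20\eta$, and $k(u)=N$ for
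$u\ge1+30\eta$, with $N$ large. The smooth function $\chi\ge-1$ is supported in
$(\frac45,\frac65)$, equals $-1$ near $1$, and satisfies
$\int_{4/5}^1\beta\chi=\int_1^{6/5}\beta\chi=0$. Thus $\widetilde\alpha=k(u)$ near $r=1$.

The functions $V_{ij}(c)$ are unchanged. Indeed, almost optimal paths between equilibria other
than $O_2$ do not enter $\Delta$, since that costs an additional $100$. Going from $O_2$ to any
point of $\partial\Delta$ costs $\Psi(1,c)$, and going back costs $2\int_1^2\beta$, for both
coefficients. (Motion along the circle $r=1$ is free.)

We will need the following exit sets. For $i=1,2$, formula \eqref{cyc} holds for $\{i\}$ with
$\nu=0$ and $M=A_i$. For $c\in[50,100]$ and $\lambda>9.9$,
\begin{equation}\label{pair}
E_{c,\lambda}(\{0,1\})=\{3\}.
\end{equation}
Indeed, the forest $1\to0\to3$ costs $A_1+C_3<C_1+9.9$, while forests with an arrow to $\dagger$
cost at least $C_1+\lambda$, and those with an arrow to $2$ at least $100$.

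\medskip\noindent{\bf Step 1: the jump at $O_0$.} This step applies to both coefficients. By
Lemma~\ref{hold}, $u^\eps=100-o(1)$ near $O_3$ up to time $T(13)$. From the circles $r=2$ and $r=3$,
the only stable equilibrium that can be reached at zero cost is $O_0$. By Lemma~\ref{wells} (and by
Lemma~\ref{ld}(a) for short times), bounds on $u^\eps$ near $O_0$ carry over to these circles. The
error is $o(1)$ and the delay is at most $T(1)$.

Fix a small $\rho$, and let $t_0$ be the first time when $\max_{B_0^\rho}u^\eps=\frac12$. Then
\begin{equation}\label{t0}
\eps^2\ln t_0\to10.
\end{equation}
For $\lambda<10$ this follows from Lemma~\ref{hold} for upper bounds, with $G=\{0\}$ and a small
level $c$ such that $C_3(c)>\lambda$. For $\lambda>10$ we have $E_{c,\lambda}(\{0\})=\{3\}$ when
$c<50$, so (S1) gives $w_0(\lambda)\ge50$.

By \cite[Lemma 2.5]{FK} (see also \cite{FK0,IS}), the oscillation of $u^\eps(t,\cdot)$ over
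$B_0^\rho$ tends to zero uniformly in $t\ge T(1)$. So the lower limit of the shifted family
$u^\eps(t_0+\cdot,\cdot)$ has $w_0(0)\ge\frac12$. By (S2), $w_0\ge\frac12$ on $[0,12]$. By (S1),
$w_0\ge50$ on $(3,12]$. With $t_1=t_0+2T(4)$, we conclude that on the circles $r=2,3$
\begin{equation}\label{bdry}
u^\eps\le\tfrac12+o(1)\ \text{ for }t\le t_0,\qquad u^\eps\ge49\ \text{ for }t_1\le t\le T(11).
\end{equation}

\medskip\noindent{\bf Step 2: barriers in the discs 1 and 2.} Let $q(r,c)$, $r\le2$, be the regular
radial solution of $\frac{\eps^2}2\alpha(r,c)\Delta q+\beta q_r=1$ with $q(0,c)=0$. (Applied to a
function, $\Delta$ is the Laplacian.) Explicitly,
\[
q_r=\frac1re^{\Psi/\eps^2}\int_0^r\frac{2s}{\eps^2\alpha}e^{-\Psi/\eps^2}ds.
\]
Put
\[
\tau(c)=q(2,c),\qquad h=q/\tau,\qquad \Phi_i(c)=\int_c^{c_i+\eta}\tau(c')\,dc'.
\]
We have $\Psi\ge1$ on $[\frac14,2]$ and $\Psi\le3$ on $[0,\frac12]$, and $\Psi-A_i$ does not depend
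on $c$ for $r\ge\frac12$. The formula for $q_r$ therefore gives the following.
\begin{itemize}
\item $\tau(c)\sim{\rm const}\cdot\eps\,T(A_i(c))$, and $h_c$ is exponentially small.
\item For $r\le\frac12$ we have $h,h_r\le T(3-A_i+o(1))$. For $r\le\frac34$, $h$ is exponentially
small.
\item $h(1+\eps y)\to\pi^{-1/2}\int_{-\infty}^ye^{-s^2}ds$, together with the derivative in $y$.
\item Up to an exponentially small error, $h(r)$ is the probability that the radial diffusion with
$\alpha=1$, started at $r\ge\frac12$, hits $2$ before $\frac12$.
\end{itemize}

\begin{lemma}\label{barrier}
Let $\kappa'<\kappa$ be constants. Let $c(t)\in[c_i-\eta,c_i+\eta]$, $s\le t\le s'$, satisfy
$\frac d{dt}\Phi_i(c(t))=-\kappa'$, and put $W=c(t)+\kappa h(r,c(t))$. Suppose that $u^\eps$ solves
the equation with the coefficient $\alpha$ on $[s,s']\times\{r\le2\}$. Suppose also that
$u^\eps\ge c(t)+\kappa+\eps^3$ for $r=2$, and $u^\eps(s,\cdot)\ge c(s)+\eps^3$ for $r\le\frac34$.
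Then $u^\eps>W$ for $t\in[s+T(1),s']$, $r\le2$. If $u^\eps>W$ at time $s$, this holds on all of
$[s,s']$. The symmetric statement holds for upper bounds, with $\kappa'>\kappa$.
\end{lemma}
\begin{proof}
We have $\dot c=\kappa'/\tau$, so $W_t=(\kappa'+o(1))/\tau$. With the coefficient frozen at $c(t)$,
the spatial operator applied to $W$ gives $\kappa/\tau$. Unfreezing it matters only for
$r\le\frac12$. The error there is at most $Ch(1/\tau+h_r)=o(1/\tau)$, since $A_i>6$. Thus
$W_t<L^\eps W$. At a first point of contact the coefficients for $u^\eps$ and $W$ agree, so the
inequality $u^\eps>W$ is preserved. It remains to establish it at time $s+T(1)$.

During the time $T(1)$, the level $c(t)$ changes by an exponentially small amount. Crossing from
$r=\frac12$ to $r=\frac34$ costs $6$. Hence, up to an exponentially small error,
$u^\eps\ge c(s)+\eps^3$ for $r\le\frac12$ on this time interval. For $\frac12<r<2$, run the process
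\eqref{sde} from time $s+T(1)$ until it leaves this annulus. By Lemma~\ref{ld}(c), it does so within
time $T(1)$ except on an event of exponentially small probability. We get $u^\eps\ge W+\eps^3/2$.
\end{proof}

By \eqref{t0}, $\Phi_i(g_i\pm\eps^3)=o(t_0)$ and $t_0=o(\Phi_i(c_i-\eta))$. Also
$(\ln\tau)'=O(\eps^{-2})$. So levels at which $\Phi_i$ equals two different constant multiples of
$t_0$ are at least ${\rm const}\cdot\eps^2$ apart. This provides the margins $\eps^3$ when we pass
from one barrier to the next.

\medskip\noindent{\bf Step 3: the times of the other two jumps.} Up to time $t_0$, the maximum
principle gives $u^\eps\le g_2$ in $\Delta$, so the two equations coincide there. Apply
Lemma~\ref{barrier} from time $0$. For the upper bound take $\kappa=0.6-c_i$ and $\kappa'=0.7-c_i$,
and use \eqref{bdry}. For the lower bound take $\kappa=-c_i-2\eta$ and $\kappa'=-c_i-\frac12$, and
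use $u^\eps\ge0$. We obtain
\begin{align}
u^\eps(t_0,\cdot)&<\Phi_i^{-1}\big((c_i-\tfrac34)t_0\big)\quad\text{for }r\le2,\label{up}\\
u^\eps(t_1,\cdot)&\ge\Phi_i^{-1}\big((c_i+1)t_0\big)+\eps^3\quad\text{for }r\le\tfrac34.\label{low}
\end{align}
In disc 2 we claim \eqref{low} only for the coefficient $\alpha$.

\emph{Disc 1, both coefficients.} Start from \eqref{up} with $\kappa=76$ and $\kappa'=80$, using
$u^\eps\le100$. This gives $u^\eps\le26$ near $O_1$ up to time $1.3t_0$. At the level $51$ the exit
set of $\{0\}$ is contained in $\{1,\dagger\}$. So Lemma~\ref{hold} gives
\begin{equation}\label{early}
u^\eps\le51+o(1)\ \text{ on the circles $r=2,3$ for }t\le1.3t_0.
\end{equation}
Now start from \eqref{low} with $\kappa=23$ and $\kappa'=20$, using \eqref{bdry}. At a time
$s_1<3t_0$ we have $u^\eps\ge25+\eta-o(1)$ near $O_1$. Consider the lower limit of
$u^\eps(s_1+\cdot,\cdot)$ on $[0,11]$. We have $w_0\ge50$, and (S2) gives $w_1\ge25+\eta$. At scales
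larger than $\max(A_1(25+\eta),9.9)$, (S1) gives $w_1\ge50$. Then (S1) and \eqref{pair} give
$w_0=100$. Since this maximum is less than $10$,
\begin{equation}\label{late}
u^\eps\ge99\ \text{ on the circles $r=2,3$ for }4t_0\le t\le T(11).
\end{equation}

\emph{Disc 2, coefficient $\alpha$.} Start from \eqref{low} with $\kappa=47$ and $\kappa'=40$. At a
time $s_2<1.1t_0$ we have $u^\eps\ge1+\eta-o(1)$ near $O_2$. The maximum of $A_2$ over
$[1+\eta,19.5]$ is less than $10$. By (S2) and (S1), the lower limit of $u^\eps(s_2+\cdot,\cdot)$ has
$w_2\ge19.5$ at all scales between this maximum and $11$. By Lemma~\ref{wells} with $Z=\{0,2\}$,
\begin{equation}\label{fast}
u^\eps(1.2t_0,\cdot)\ge19\quad\text{for }r\le3.
\end{equation}

\emph{Disc 2, coefficient $\widetilde\alpha$.} Let $\Phi_2(c(t))=t_0/4-40\eta(t-t_0)$. This is
positive for $t_0\le t\le4t_0$. Put $W=c(t)+36\eta h(r,c(t))$ for $r\le1+\eps$. Extend $W$ as a
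$C^1$ function to $r\le1+\sqrt N\eps$ by requiring that $rW_r$ be proportional to
$\exp(-(r-1)^2/(N\eps^2))$ there. Since $h(1)\to\frac12$ and $\lim h(1+\eps)>0.92$, we have
$W<1+19.5\eta$ for $r\le1$ and $W>1+30\eta$ for $r\ge1+\eps$.

We check that $W_t>L^\eps W$ for the coefficient $\widetilde\alpha$. Where $W\le1+20\eta$, this is
the computation from Lemma~\ref{barrier}. At the remaining points with $r\le1+\eps$, the quantity
$\beta W_r$ is bounded below by a positive constant. Hence $\Delta W<0$ there, and the factor $k\ge1$
only helps. For $r>1+\eps$ we have $\frac{\eps^2}2N\Delta W+\beta W_r=0<W_t$.

At $r=1+\sqrt N\eps$ we have $W\ge{\rm const}\cdot\eta(\sqrt N-1)$. We fix $N$ so that this exceeds
$100$. By \eqref{up}, $u^\eps<W$ at time $t_0$. The argument at a first point of contact, with
one-sided second derivatives at $r=1+\eps$, gives $u^\eps<W$ up to time $4t_0$. Together with
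Lemma~\ref{hold} at the levels $1-\eta$ and $21$, this shows that near $O_2$
\begin{equation}\label{slow}
|u^\eps-1|\le2\eta\ \text{ for }t\le4t_0,\qquad u^\eps\le21\ \text{ for }t\le T(\lambda).
\end{equation}

\medskip\noindent{\bf Step 4: proof of Theorem~\ref{example}.} We label the moments of the process
$X^{T(\lambda),O_2}_s$ by the time $t=T(\lambda)-s$ of the equation.

Consider the coefficient $\alpha$. Let $p$ be the probability that $X^{1.2t_0,x}$, started in disc 2,
never reaches $r=3$. By \eqref{early} and \eqref{fast}, $19\le pg_2+(1-p)51+o(1)$. So $p\le0.65$
uniformly in $x$. In the annulus $2<r<3$ the radial part is a one-dimensional diffusion that does not
depend on $u^\eps$, and crossing inwards costs at least $100$. Hence a return from $r=3$ to $\Delta$
within time $T(\lambda)$ has vanishing probability. The Markov property gives
$\limsup p^\eps\le0.65$.

Consider the coefficient $\widetilde\alpha$, and stop the process at $r=2$. We bound the probability
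of stopping in four ranges of $t$. For $t\ge4t_0$ it is at most $21/99$, by \eqref{late},
\eqref{slow} and $u^\eps\ge0$. By Lemma~\ref{ld}(c) and \eqref{stay}, at each of the moments $4t_0$,
$t_1$, $t_0$ and $0$ the process is either stopped or near $O_2$, with probability tending to one.
For $t\in[t_0,t_1]$ the probability of stopping is $o(1)$, since $t_1-t_0=2T(4)$ and crossing from
$r=\frac12$ to $r=\frac34$ costs $6$.

For each of the ranges $[t_1,4t_0]$ and $[0,t_0]$, the martingale property and \eqref{slow} give
\[
\big|\mathrm{E}\big(u^\eps\text{ at the stopping point}-1;\ \text{stopping in this range}\big)\big|
\le4\eta+o(1).
\]
By \eqref{bdry}, the two probabilities are at most $\eta+o(1)$ and $8\eta+o(1)$. Therefore
\[
\liminf p^\eps\ge1-21/99-9\eta>3/4.
\]

It remains to identify $\uz$ and $\oz$. Let $c^*\in(20,21)$ solve $A_2(c^*)=\lambda$. As in Step 1,
$\uz_3=100$ and $\uz_0\ge50$ on $(10,11]$. The proof of \eqref{clamp} for a one-point set uses only
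\eqref{cyc}, so it applies to $\{1\}$ and $\{2\}$. It gives $\uz_1(\lambda)\ge50$ and
$\uz_2(\lambda)\ge c^*$. Then \eqref{pair} and (S1) give $\uz_0(\lambda)=\uz_1(\lambda)=100$. Finally,
$\oz_2(\lambda)\le c^*$ by (S2). Thus $\uz(\lambda)=\oz(\lambda)=(100,100,c^*,100)$. \qed

\end{document}
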